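\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Irreducibility of Ramanujan polynomials]{On the irreducibility of Ramanujan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R09, 11B68, 11F67, 11N36}
\keywords{Ramanujan polynomial, period polynomial, irreducibility, Galois group, Newton polygon}

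\begin{abstract}
We prove that the Ramanujan polynomial of weight $k$ is irreducible over $\Q$ for a positive proportion of weights $k$, with a Galois group having $A_{k/4}$ or $S_{k/4}$ as a quotient. In these weights the four zeros off the unit circle are Galois conjugate to those on it, and no zero is expressible by radicals. For the generalized Ramanujan polynomials $S_k(x;\one,\chi)$ of Berndt and Straub, with $\chi$ a primitive odd real character, we prove irreducibility for almost all odd $k$. The proofs start from an explicit factorization of these polynomials modulo primes dividing their denominators. They use the recently established zero-free half-plane for Hecke $L$-functions.
\end{abstract}

\maketitle

\section{\bf Introduction}
\bigskip

Let $k\geq4$ be even, and let $\mathcal E_k(\tau)=\sum_{n\geq1}\sigma_{1-k}(n)e^{2\pi in\tau}$ be the Eichler integral of the level-one Eisenstein series of weight $k$. Ramanujan's formula for $\zeta(k-1)$ states that
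\begin{equation}\label{ramanujan}
\frac{\zeta(k-1)}2\,(1-\tau^{k-2})+\mathcal E_k(\tau)-\tau^{k-2}\mathcal E_k(-1/\tau)
=\frac{(2\pi i)^{k-1}}{2\,k!\,\tau}\,\R_k(\tau),
\end{equation}
where
\[
\R_k(x)=\sum_{j=0}^{k/2}\binom k{2j}B_{2j}B_{k-2j}\,x^{2j};
\]
see \cite{BS2}. We call $\R_k$ the \textit{Ramanujan polynomial} of weight $k$. Up to a constant, $\R_k(x)/x$ is the odd period function of the Eisenstein series. Its zeros arose in the work of Gun, Murty and Rath \cite{GMR} on transcendence: they are the points at which \eqref{ramanujan} relates $\zeta(k-1)$ to Eichler integrals alone.\\

The position of these zeros is well understood. Murty, Smyth and Wang \cite{MSW} showed that four are real and the others lie on the unit circle. Theorems of this kind, known as the Riemann hypothesis for period polynomials, were then proved for cusp forms \cite{CFI,EGR,JMOS} and for the full Eisenstein period function \cite{LS}. For Dirichlet characters $\psi,\chi$ of moduli $f_\psi,f_\chi$, Berndt and Straub \cite{BS} introduced
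\[
S_k(x;\psi,\chi)=\sum_{s=0}^k\frac{B_{s,\psi}}{s!}\frac{B_{k-s,\chi}}{(k-s)!}\left(\frac{f_\psi x}{f_\chi}\right)^{k-s-1}.
\]
Pathak \cite{Pathak} recently settled their two conjectures on unimodularity. In particular, for real nonprincipal $\chi$, at most four nonzero zeros of $S_k(x;\chi,\chi)$ lie off the circle, and four can occur.\\

Much less is known about the zeros as algebraic numbers. By \cite{MSW}, the only roots of unity among the zeros of $\R_k$ are those of $x^2+1$ when $k\equiv2\bmod4$, and those of $x^4+x^2+1$ when $k\equiv2\bmod 6$. This leaves the following question.

\begin{problem*}
Is $\R_k$ irreducible over $\Q$, apart from these cyclotomic factors?
\end{problem*}

The question bears on the meaning of the exceptional zeros. For a cuspidal eigenform of level one, the zeros of the odd period polynomial off the circle are the `trivial zeros' $0,\pm2,\pm\frac12$, which can be divided out \cite{CFI}. If $\R_k$ is irreducible, nothing of the sort is possible over $\Q$ for the Eisenstein series. We know of no earlier proof of irreducibility for infinitely many $k$. Our main theorem is the following.

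\begin{theorem}\label{main}
There is a set of multiples $k$ of $12$, of positive lower density, for which $\R_k$ is irreducible over $\Q$ and its Galois group has $A_{k/4}$ or $S_{k/4}$ as a quotient.
\end{theorem}

For these weights the four real zeros are conjugate to all the unimodular ones. Moreover, every point at which the right side of \eqref{ramanujan} vanishes has degree $k$ and is not expressible by radicals. With one odd character, we obtain density one. Let $\one$ denote the character modulo $1$.

\begin{theorem}\label{mainchi}
Let $\chi$ be a primitive odd real character. Then $S_k(x;\one,\chi)$ is irreducible over $\Q$ for all but $O_\chi(X/\log X)$ odd integers $k\leq X$.
\end{theorem}

Both theorems use a zero-free half-plane for Hecke $L$-functions, stated in Section~\ref{sec:prelim}. It was obtained by Cureton and Thorner \cite{CT}, following \cite{OpenAI}; see also Liu \cite{Liu}. These are recent preprints. The statement we need is also a consequence of the generalized Riemann hypothesis, and it is our only recent input.\\

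From now on, $\chi$ is either $\one$ or a primitive odd real character, $f$ is its conductor, and weights satisfy $k\geq4$ and $\chi(-1)=(-1)^k$. Put
\[
\R_{k,\chi}(x)=k!\,x\,S_k(fx;\one,\chi)=\sum_{j\equiv k\bmod 2}\binom kjB_{j,\chi}B_{k-j}\,x^j,
\]
so that $\R_{k,\one}=\R_k$. The proofs rest on a congruence at the following primes.

\begin{definition*}
A triple $(p,A,r)$ of integers is \textup{admissible} if $p\nmid2f$ is prime, $2\leq r\leq A-3$, $A\leq p-2$ and $\chi(-1)=(-1)^{A-r+1}$. We attach to it the integers
\[
k=Ap-r+1,\qquad e=A-r,\qquad m=e+1,\qquad M=rp-A-1,
\]
and call $k$ its \textup{weight}. The triple is \textup{regular} if $p\nmid B_{m,\chi}$.
\end{definition*}

These integers satisfy
\begin{equation}\label{identities}
k-m=A(p-1),\qquad M=k-2-e(p+1),\qquad rk-AM=(A+r)m.
\end{equation}

\begin{theorem}\label{congruence}
For every admissible triple, $p\R_{k,\chi}$ has $p$-integral coefficients, and modulo $p$,
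\[
p\,\R_{k,\chi}(x)\equiv-k\binom{A-1}{e}\frac{B_{m,\chi}}m\;x\,(x^p-x)^e\cdot
\begin{cases}1-x^M,&\chi=\one,\\ 1,&\chi\neq\one.\end{cases}
\]
\end{theorem}

\noindent\textbf{Example.} The triple $(7,5,2)$ gives $7\R_{34}(x)\equiv3x^4(x^6-1)^3(1-x^8)\pmod 7$.\\

We outline the proof of Theorem~\ref{main}. If $M/2$ is a prime modulo which $p$ has large order, the factor $1-x^M$ is absorbed by one large factor of $\R_k$. The other $p$-adic zeros lie in clusters of about $e$ elements. A cluster can break up only at a zero modulo $p$ of the \textit{smaller} Ramanujan polynomial $\R_m$, and the prime ideal theorem shows that there are usually few of these. Hence the degree of the cofactor is close to a multiple of $e$. Varying $e$ forces this degree to be small. A second set of primes then bounds it by the degree of the cofactor in a smaller weight. By descent it is bounded, and a $2$-adic argument removes it.\\

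The closest earlier work concerns other families. Carlitz \cite{Carlitz} used the von Staudt--Clausen theorem to find irreducible Bernoulli polynomials, and Lemma~\ref{eisenstein} is modelled on his argument. Adelberg and Filaseta \cite{AF}, and Filaseta and Luckner \cite{FL}, showed that a positive proportion of certain higher-order Bernoulli and Euler polynomials satisfy Eisenstein's criterion. Gonz\'alez \cite{Gonzalez} treated the zeros of the Eisenstein series themselves in an infinite family of weights. Combining Newton polygons at many primes is a method of Filaseta \cite{Filaseta}. The use of the prime ideal theorem to relate factors to zeros modulo primes is central in Breuillard and Varj\'u \cite{BV}. Our treatment of multiplicative orders follows Gupta and Murty \cite{GM}.

\section{\bf Preliminaries}\label{sec:prelim}
\medskip

The letters $p,q,\ell$ denote primes. Implied constants depend at most on $\chi$. For the large sieve, the Bombieri--Vinogradov theorem and the standard sieve estimates, including the fundamental lemma, we refer to \cite{IK}.

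\subsection{Bernoulli numbers and Newton polygons}
We use the following facts; see \cite[Chapter 5]{Washington}. By the von Staudt--Clausen theorem, for even $j\geq2$ the number $B_j$ is $p$-integral unless $p-1\mid j$, in which case $pB_j\equiv-1\bmod p$. By Kummer's congruences, if $p\nmid2f$ and $\chi(-1)=(-1)^j$, then
\[
(1-\chi(p)p^{j-1})\,B_{j,\chi}/j
\]
is $p$-integral and its class modulo $p$ depends only on $j\bmod(p-1)$. When $\chi=\one$, this requires $p-1\nmid j$. Euler's convolution identity gives
\begin{equation}\label{euler}
\R_k(1)=-(k-1)B_k .
\end{equation}

A side of a Newton polygon of height $1$ and length $n$ corresponds to an irreducible factor of degree $n$ over $\Q_p$, whose zeros generate totally ramified extensions. For each $p$ we fix an embedding $\overline\Q\subset\overline\Q_p$, so that every algebraic number has a reduction in $\overline\F_p\cup\{\infty\}$. The group $V=\{x\mapsto\pm x^{\pm1}\}$ of order $4$ permutes the zeros of $\R_k$, and commutes with reduction and with the Galois action.

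\subsection{Zeros modulo primes}
We quote the following result in the form reported in \cite{Liu}.

\begin{theorem*}[Cureton--Thorner, {\cite[Theorem 1.1 and Corollary 1.2]{CT}}]
For every number field $K$, the Dedekind zeta function of $K$ and all Hecke $L$-functions of finite-order characters of $K$ have no zeros in $\operatorname{Re}s>31/32$.
\end{theorem*}

Let $\nu_K(p)$ be the number of prime ideals of $K$ of norm $p$, and let $\psi$ be a Dirichlet character modulo $d$. Inserting the theorem in the explicit formula for the Hecke character $\psi\circ N_{K/\Q}$, as in \cite{LO} (compare \cite{FSW}), gives
\begin{equation}\label{PIT}
\sum_{p\leq y}\nu_K(p)\psi(p)=\delta\operatorname{Li}(y)+O\Bigl(y^{63/64}\bigl(\log|d_K|+[K:\Q]\log2d\bigr)\Bigr).
\end{equation}
Here $d_K$ is the discriminant, $\delta=1$ if $\psi$ belongs to the abelian field $K\cap\Q(\zeta_d)$, and $\delta=0$ otherwise.

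For a primitive polynomial $h\in\Z[x]$, let $\nu_h(p)$ be its number of zeros in $\F_p$, counted with multiplicity. Irreducible factors over $\Q$ are always taken to be primitive.

\begin{lemma}\label{roots}
Let $h$ be an irreducible factor of $\R_{m,\chi}$, let $K$ be the field generated by a zero of $h$, and let $F=K\cap\Q(\zeta_Q)$ for some $Q\geq1$. If $d\mid Q$ and $(c,d)=1$, then
\[
\sum_{\substack{p\leq y\\ p\equiv c\bmod d}}\bigl(\nu_h(p)-\nu_F(p)\bigr)\ll m^4y^{63/64}\log 2d .
\]
In particular, $\sum_{p\leq y}\nu_h(p)\ll y+m^4y^{63/64}$.
\end{lemma}

\begin{proof}
After clearing denominators, the coefficients of $\R_{m,\chi}$ are at most $\exp(O(m\log m))$ in absolute value. The same then holds for $h$. Hence $\log|d_K|\ll m^3$, and only $O(m^3)$ primes divide the discriminant or the leading coefficient of $h$. At all other primes $\nu_h(p)=\nu_K(p)$. Since $K\cap\Q(\zeta_d)=F\cap\Q(\zeta_d)$, the main terms in \eqref{PIT} for $K$ and $F$ agree for every $\psi$ modulo $d$. Orthogonality gives the first claim, and $Q=1$ gives the second.
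\end{proof}

\subsection{Two counting estimates}
Throughout, $w$ is a sufficiently large integer, $X$ is sufficiently large in terms of $w$ and $\chi$, and
\[
W=w!,\qquad L=\log X,\qquad Y=\exp(L^{9/10}).
\]
Thus $Y=X^{o(1)}$, while $Y$ exceeds every fixed power of $L$.

\begin{lemma}\label{divisors}
If $1\leq n\leq10X$, at most $Y^{1/8}$ positive integers up to $8Y$ are composed of primes dividing $n$.
\end{lemma}

\begin{proof}
Since $n$ has $O(L)$ prime factors, the number in question is at most
\[
(8Y)^{1/9}\prod_{q\mid n}(1-q^{-1/9})^{-1}\leq(8Y)^{1/9}\exp\bigl(O(L^{8/9})\bigr)\leq Y^{1/8}.\qedhere
\]
\end{proof}

The next lemma uses the familiar comparison of short and long averages; compare \cite[Lemma 14]{MR}.

\begin{lemma}\label{short}
For all but $O(X/L^8)$ integers $n\in(2X,4X]$, there are $\gg Y/(WL)$ pairs $(r,p)$ with
\[
4Y<r\leq5Y,\qquad p\equiv-1\bmod W,\qquad 6Y<rp-n-1\leq7Y.
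\]
\end{lemma}

\begin{proof}
Put $P=X/(10Y)$. Let $r$ run over the integers in $(4Y,5Y]$ and $p$ over the primes in $(P,20P]$ congruent to $-1$ modulo $W$. Define
\[
\Sigma_\theta(y)=\frac1\theta\sum_{y<rp\leq y\exp\theta}\frac{\log p}{rp},\qquad
D_1(t)=\sum_r\frac1{r^{1+it}},\qquad D_2(t)=\sum_p\frac{\log p}{p^{1+it}}.
\]
Take $\theta=Y/(10X)$ and $\theta'=L^{-20}$. Plancherel's theorem in the variable $\log y$ gives
\[
\int_0^\infty|\Sigma_\theta-\Sigma_{\theta'}|^2\frac{dy}y\ll\int_{\mathbb R}|D_1(t)D_2(t)|^2\min\Bigl(\theta'|t|,1,\frac1{\theta|t|}\Bigr)^2dt.
\]
We have $D_1,D_2\ll1$, and the mean value theorem gives $\int_{-T}^T|D_2|^2\,dt\ll(1+T/P)L$. For $L^5\leq|t|\leq X$, the bounds of Kusmin--Landau and Vinogradov \cite[Chapter 8]{IK} give
\[
D_1(t)\ll|t|^{-1}+\exp\bigl(-c(\log Y)^3/L^2\bigr)\ll L^{-5}
\]
with an absolute $c>0$. The ranges $|t|\leq L^5$, $L^5<|t|\leq X$ and $|t|>X$ therefore contribute $O(L^{-25})$, $O(L^{-9})$ and $O(L/Y)$.

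By the prime number theorem in progressions, $\Sigma_{\theta'}(y)\gg1/W$ on $[X,5X]$. Hence $\Sigma_\theta(y)\gg1/W$ on this interval, outside a set of measure $O(X/L^8)$. For such $y$ there are $\gg Y/(WL)$ pairs with $y<rp\leq y+2Y/3$. For all but $O(X/L^8)$ integers $n$, we can choose such a $y$ between $n+6Y+1$ and $n+6Y+2$.
\end{proof}

\section{\bf The \texorpdfstring{$p$}{p}-adic zeros of \texorpdfstring{$\R_{k,\chi}(x)$}{Rk,chi(x)}}
\medskip

For an admissible triple, we have $4\leq m\leq p-3$ and $p\nmid k(k-1)M$.

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{congruence}]
In $\F_p[x]$ put
\[
H(x)=\sum_{t\in\F_p}(x+t)^{k-1}=-\sum_{\substack{a>0\\ p-1\mid a}}\binom{k-1}ax^{k-1-a}.
\]
A coefficient of $\R_{k,\chi}$ is $p$-integral unless it involves some $B_a$ with $a>0$ and $p-1\mid a$. In that case $k-a\equiv m\bmod(p-1)$, and
\[
p\binom kaB_aB_{k-a,\chi}=k\binom{k-1}a\,pB_a\,\frac{B_{k-a,\chi}}{k-a}\equiv-k\binom{k-1}a\frac{B_{m,\chi}}m\pmod p.
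\]
This term multiplies $x^{k-a}$, and also $x^a$ when $\chi=\one$. Hence $p\R_{k,\chi}$ is congruent to $kB_{m,\chi}/m$ times $xH(x)$ if $\chi\neq\one$, and times $xH(x)+x^{k-1}H(1/x)$ if $\chi=\one$.

Write $\vartheta=x^p-x$. Since $k-1=(A-1)p+(p-r)$, for $t\in\F_p$ we have
\[
(x+t)^{k-1}=(x+t+\vartheta)^{A-1}(x+t)^{p-r}=\sum_j\binom{A-1}j\vartheta^j(x+t)^{p-1+e-j}.
\]
For $n<2p-2$, Lucas' theorem shows that $\sum_t(x+t)^n$ is $-1$ if $n=p-1$ and $0$ otherwise. Thus $H=-\binom{A-1}e\vartheta^e$. If $\chi=\one$, then $e$ is odd, and \eqref{identities} gives $x^{k-1}H(1/x)=-x^{M+1}H(x)$.
\end{proof}

To go beyond the reduction, we compare the weights $k$ and $m$. For $n\in\{k,m\}$ and a positive integer $t$, define $\gamma_{n,s}(t)$, for $0\leq s\leq n-2$, by letting $\binom{n-2}s\gamma_{n,s}(t)$ be the $s$-th Taylor coefficient at $x=t$ of
\[
\frac{\R_{n,\chi}(x)}{n(n-1)x}.
\]

\begin{lemma}\label{taylor}
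For an admissible triple, $p\nmid t$ and $0\leq s\leq e-2$, the numbers $\gamma_{k,s}(t)$ and $\gamma_{m,s}(t)$ are $p$-integral and congruent modulo $p$.
\end{lemma}

\begin{proof}
Put $T=\exp(y)-1$, $\phi(y)=1/T$ and
\[
\phi_\chi(y)=\sum_{a=1}^f\frac{\chi(a)\exp(ay)}{\exp(fy)-1}.
\]
The coefficient of $y^{n-2}$ in $\phi(y)\phi_\chi(xy)$ is $\R_{n,\chi}(x)/(n!\,x)$. Differentiating $s$ times in $x$, we find
\[
\gamma_{n,s}(t)=j!\,[y^j]\,\phi(y)\phi_\chi^{(s)}(ty),\qquad j=n-2-s .
\]
Since $p\nmid ft$, the product $\phi(y)\phi_\chi^{(s)}(ty)$ lies in $T^{-s-2}\Z_p[[T]]$. Also, $\phi^{(a)}\in\Z[1/T]$ has leading term $(-1)^aa!\,T^{-a-1}$. As $s+1<p$, we can write
\[
\phi(y)\phi_\chi^{(s)}(ty)=\sum_{a=0}^{s+1}\alpha_a\phi^{(a)}(y)+\sum_{b\geq0}\beta_bT^b,\qquad\alpha_a,\beta_b\in\Z_p.
\]
Therefore
\[
\gamma_{n,s}(t)=\sum_{a=0}^{s+1}\alpha_a\frac{B_{j+a+1}}{j+a+1}+\sum_{b\geq0}\beta_b\sum_{c=0}^b(-1)^{b-c}\binom bcc^{\,j},
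\]
where the innermost sum vanishes for $b>j$. The two values of $j$ are positive and congruent modulo $p-1$, so the double sums agree modulo $p$. For $n=m$ we have $2\leq j+a+1\leq m<p-1$. Hence the first sums are $p$-integral and agree modulo $p$ by Kummer's congruences, the terms of odd index being zero.
\end{proof}

\subsection{Factorization over \texorpdfstring{$\Q_p$}{Qp}}
For a regular triple, $\R_{m,\chi}$ has $p$-integral coefficients and its leading coefficient is a unit. Let $\mu_t$ be the multiplicity of $t\in\F_p^\times$ as a zero of its reduction, and put
\[
\nu=\nu(p,m)=\sum_{t\in\F_p^\times}\mu_t\leq m.
\]

\begin{proposition}\label{local}
Let $(p,A,r)$ be a regular admissible triple.
\begin{enumerate}[(i)]
\item Let $t\in\F_p^\times$. The number $e_t$ of zeros of $\R_{k,\chi}$ reducing to $t$ is $e+1$ if $\chi=\one$ and $t^M=1$, and is $e$ otherwise. If $\mu_t<e/2$, then $e_t-\mu_t$ of them are the zeros of an irreducible polynomial over $\Q_p$.
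\item Let $\chi=\one$. The zeros reducing to $0$ are those of an irreducible polynomial of degree $m$ over $\Q_p$, and generate totally ramified extensions. The same holds at $\infty$. Each $M$-th root of unity outside $\F_p$ is the reduction of exactly one zero, which is simple and unramified. With \textup{(i)}, this accounts for all zeros.
\item Let $\chi\neq\one$, and suppose that $\R_{m,\chi}(x)/x$ has no zero in $\F_p$. Then over $\Q_p$, the polynomial $\R_{k,\chi}(x)/x$ is a product of $p$ irreducible factors of degree $e$ and one of degree $k-1-pe$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constant in Theorem~\ref{congruence} is a unit, so that theorem gives the number of zeros with each reduction.

For (i), lift $t$ to a positive integer and write $p\R_{k,\chi}(t+x)=\sum c_sx^s$. Then $p\mid c_s$ for $s<e_t$, and $c_{e_t}$ is a unit. For $s\leq e-2$, both $\binom{k-2}s$ and $\binom{m-2}s$ are units, because $k-2\equiv p-r-1\bmod p$. Since $\mu_t\leq e-2$, Lemma~\ref{taylor} gives
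\[
v_p(c_s)\geq2\quad(s<\mu_t),\qquad v_p(c_{\mu_t})=1.
\]
As $2\mu_t<e_t$, the segment from $(\mu_t,1)$ to $(e_t,0)$ is a side of the Newton polygon. This proves (i).

By Kummer's congruences, the leading coefficient $pB_{k,\chi}$ of $p\R_{k,\chi}$ has valuation $1$. So the zeros reducing to $\infty$ come from a single side of height $1$. For $\chi=\one$, reciprocity gives the same at $0$, and Hensel's lemma completes (ii). In (iii), the constant term $mB_{1,\chi}B_{m-1}$ of $\R_{m,\chi}(x)/x$ is a unit. Hence so is $kB_{1,\chi}B_{k-1}$, and the $e$ nonzero zeros reducing to $0$ come from a side of height $1$. Now apply (i) with every $\mu_t=0$.
\end{proof}

\begin{lemma}\label{degrees}
Let $\chi=\one$, and take a regular admissible triple with $(M,p-1)=2$ and $\nu<e/2$. Let $g\in\Q[x]$ divide $\R_k$, and suppose that all zeros of $g$ reduce into $\F_p\cup\{\infty\}$. Then $\deg g\equiv c\bmod e$ for some $|c|\leq\nu+4$. If moreover $\deg g\leq e/2$, then $\deg g\leq\nu$.
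\end{lemma}

\begin{proof}
The number of zeros of $g$ reducing to $t\in\F_p^\times$ lies in $[0,\mu_t]$ or in $[e_t-\mu_t,e_t]$. At each of $0$ and $\infty$, it is $0$ or $e+1$. Since $e_t=e$ for $t\neq\pm1$, summing gives the congruence. If $\deg g\leq e/2$, the first alternative holds at every point.
\end{proof}

\subsection{First consequences}

\begin{lemma}\label{fewfactors}
For all but $O(U^{0.995})$ even $k\in(U,4U]$, the polynomial $\R_k$ has at most $U^{3/5}$ irreducible factors, counted with multiplicity.
\end{lemma}

\begin{proof}
We may assume that $U$ is large. Put $P=U^{0.52}$ and $R=\lfloor U^{0.05}\rfloor$. Let $\omega(k)$ count the pairs $(p,r)$ with $P<p\leq2P$, $2\leq r\leq R$ and $p\mid k-1+r$. Each pair gives an admissible triple of weight $k$ with $A\asymp U^{0.48}$. With $\omega_0=(R-1)\sum_{P<p\leq2P}1/p\asymp R/\log U$, the large sieve gives
\[
\sum_{k\leq4U}|\omega(k)-\omega_0|^2\ll(U+P^2)\,\omega_0.
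\]
So $\omega(k)\geq\omega_0/2$ with $O(U^{0.99}\log U)$ exceptions. The numerator of $B_m$ has $O(m)$ prime factors exceeding $P$, so $O(U^{0.96}R)$ of these triples are irregular. Therefore all but $O(U^{0.99}\log U)$ weights have a regular one.

By Proposition~\ref{local}(i), the zeros reducing to $t\in\F_p^\times$ belong to at most $2\mu_t+1$ irreducible factors over $\Q_p$; this is trivial if $\mu_t\geq e/2$. The total number of factors is thus at most $M+p+1+2m\ll U^{0.57}$.
\end{proof}

\begin{lemma}\label{twoadic}
Let $d\geq2$, and let $k$ be a positive multiple of $2^d(2^{d!}-1)$. Then every zero of $\R_k$ has degree greater than $d$.
\end{lemma}

\begin{proof}
By the von Staudt--Clausen theorem, $4\R_k(x)\equiv(1+x)^k+x^k+1\bmod2$. The right side is a $2^d$-th power, and equals $1$ on $\F_{2^{d!}}\setminus\F_2$. A zero of degree at most $d$ over $\Q_2$ must therefore reduce to $0$, $1$ or $\infty$. By reciprocity, we may assume that it reduces to $0$ or $1$. Both are zeros of the reduction of multiplicity at least $2^d$. By \eqref{euler}, both $4\R_k(0)$ and $4\R_k(1)$ have valuation $1$. The Newton polygon then shows that the zero has degree at least $2^d>d$, a contradiction.
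\end{proof}

\begin{lemma}\label{eisenstein}
Let $\chi\neq\one$, and let $q\nmid 2B_{1,\chi}$ be a prime with $q>f$ and $\chi(q)=-1$. If $m=a(q-1)+1$ with $2\leq a<q$, then $\R_{m,\chi}(x)/x$ is irreducible, and $q$ is totally ramified in the field generated by a zero.
\end{lemma}

\begin{proof}
The coefficient of $x^{j-1}$ is $m\binom{m-1}{j-1}B_{m-j}B_{j,\chi}/j$, and $q\nmid m$. For $j=1$ it has valuation $-1$. For $j=m$ it is congruent to the unit $2mB_{1,\chi}$. The other coefficients are $q$-integral, since $q$ divides $\binom{a(q-1)}{b(q-1)}$ for $0<b<a$ by Lucas' theorem. So the Newton polygon is a single side of height $1$.
\end{proof}

\section{\bf A large irreducible factor of \texorpdfstring{$\R_k(x)$}{Rk(x)}}\label{sec:large}
\medskip

In this section $\chi=\one$.

\begin{proposition}\label{large}
There is a set $\mathcal F_w(X)$ of multiples of $W$ in $(2X,8X)$, with
\[
|\mathcal F_w(X)|\gg\frac{X}{W(\log w)^6},
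\]
such that for $k\in\mathcal F_w(X)$ we have $\R_k=g_kh_k$, with $h_k$ irreducible and $\deg g_k<Y$. Moreover:
\begin{enumerate}[(i)]
\item The group $V$ permutes the zeros of $h_k$ freely. The Galois group acts on the set of their $n=(\deg h_k)/4$ orbits under $V$ as $A_n$ or $S_n$.
\item If $h_k(\alpha)=0$, the maximal abelian subfield of $\Q(\alpha)$ has degree at most $2$.
\end{enumerate}
\end{proposition}

\subsection{Choice of the triples}
Let $\mathcal L$ be the set of primes $\ell\in(X,2X]$ such that $\ell\equiv-1\bmod W$ and $(\ell-1)/2$ has no prime factor up to $X^{1/5}$. The linear sieve and the Bombieri--Vinogradov theorem give $|\mathcal L|\gg X/(WL^2)$. Let $\mathcal T$ be the set of triples $(p,A,r)$ with
\[
4Y<r\leq5Y,\qquad6Y<A\leq7Y,\qquad p\equiv-1\bmod W,\qquad M=2\ell\ \text{ for some }\ell\in\mathcal L.
\]
By Lemma~\ref{short},
\begin{equation}\label{first}
|\mathcal T|\gg\frac{XY}{W^2L^3}.
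\end{equation}
These triples are admissible. By \eqref{identities}, they satisfy
\[
W\mid k,\qquad 2X<k<8X,\qquad M-2>k/2,\qquad Y<e<3Y,\qquad p\leq2X/Y,
\]
and $A+r\equiv1\bmod W$. Call a triple in $\mathcal T$ \textit{good} if it is regular, $\nu(p,m)\leq Y^{2/3}$, and the order of $p$ modulo $\ell$ is divisible by $(\ell-1)/2$.

\begin{lemma}\label{good}
All but $O(XY^{0.995})$ triples in $\mathcal T$ are good.
\end{lemma}

\begin{proof}
There are $O(Y^3)$ irregular triples. There are $O(XY^{0.995})$ triples for which $m$ is exceptional in Lemma~\ref{fewfactors} with $U=Y$. For any other $m$, Lemma~\ref{roots} shows that the sum of $\nu(p,m)$ over the relevant $p$ is $O(Y^{3/5}X/Y)$. Hence $\nu(p,m)>Y^{2/3}$ for only $O(XY^{14/15})$ further triples.

If the condition on the order fails, then $p$ is a $q$-th power modulo $\ell$ for one of the at most five primes $q\mid(\ell-1)/2$. The $q$-th powers form a group of order at most $2X^{4/5}$. Also,
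\[
p\equiv(A+1)/r\pmod\ell.
\]
Let $\mathcal B$ be the set of fractions $a/b$ with $1\leq a,b\leq8Y$. Call $\ell$ exceptional if five multiplicatively independent elements $b_1,\dots,b_5\in\mathcal B$ generate a subgroup of $\F_\ell^\times$ of order at most $2X^{4/5}$. By the pigeonhole principle, $\ell$ then divides the numerator of a nonzero number $\prod b_j^{n_j}-1$ with $|n_j|\leq J=\lceil2X^{4/25}\rceil$. Such a numerator has $O(J)$ prime factors exceeding $X$. So there are $O(Y^{10}J^6)$ exceptional primes, and they occur in $X^{24/25+o(1)}$ triples.

Suppose that $\ell$ is not exceptional, and fix $q$. The elements of $\mathcal B$ that are $q$-th powers modulo $\ell$ have a maximal independent subset of size at most four. They are therefore all composed of the primes dividing one integer up to $(8Y)^8$. By Lemma~\ref{divisors}, there are at most $Y^{1/4}$ of them. Each determines at most one $p<\ell$, and $(\ell,p)$ determines $(A,r)$. This accounts for $O(XY^{1/4})$ triples.
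\end{proof}

\begin{lemma}\label{many}
There are $\gg X/(W(\log w)^6)$ integers $k$ that are the weight of at least $Y/L^4$ good triples.
\end{lemma}

\begin{proof}
Let $N(k)$ count the good triples of weight $k$. By \eqref{first} and Lemma~\ref{good}, the sum of $N(k)$ over the $k$ with $N(k)\geq Y/L^4$ is $\gg XY/(W^2L^3)$. By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{second}
\sum_kN(k)^2\ll\frac{XY^2(\log w)^6}{W^3L^6}.
\end{equation}

Fix $(A,r,A',r')$ in the given ranges with $A+r\equiv A'+r'\equiv1\bmod W$, and put $v=(A,A')$. A common weight $k$ satisfies $k\equiv1-A-r\bmod AW$, and likewise for $(A',r')$. So we need
\begin{equation}\label{compatible}
A+r\equiv A'+r'\pmod{vW},
\end{equation}
and then $k$ lies in one class modulo $WAA'/v$. The numbers $Arp$, $2A\ell$ and $2A(\ell-1)$ are the values at $k$ of the linear polynomials
\[
r(k-1+r)-c,\qquad c\in\{0,\,A(A+1),\,A(A+3)\}.
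\]
There are three more for $(A',r')$. Let $\Delta$ be the product of $AA'rr'$ and the fifteen resultants of these six polynomials. It is a fixed nonzero polynomial in $(A,r,A',r')$. For each prime $w<q\leq X^{1/5}$ not dividing $\Delta$, the integer $k$ avoids six distinct classes modulo $q$. If $\Delta\neq0$, the upper bound sieve shows that the number of $k$ is
\[
\ll\frac{Xv(\log w)^6}{WY^2L^6}\,\mathfrak S^6,\qquad\text{where }\ \mathfrak S=\prod_{q\mid\Delta,\ q>w}\Bigl(1-\frac1q\Bigr)^{-1}.
\]

The sum of $v^{3/2}$ over the quadruples satisfying \eqref{compatible} is
\[
\ll\sum_{v\leq7Y}v^{3/2}\,\frac{Y^2}{v^2}\,\frac YW\Bigl(\frac Y{vW}+1\Bigr)\ll\frac{Y^4}{W^2}.
\]
The sum of $\mathfrak S^{18}$ over all quadruples with $\Delta\neq0$ is also $O(Y^4/W^2)$. Indeed, the primes $q>\frac12\log Y$ contribute a bounded factor to $\mathfrak S$. The remaining product has a period that is at most $Y^{2/3}$ and coprime to $W$, and its mean value is $\prod_q(1+O(q^{-2}))\ll1$. H\"older's inequality gives $\sum v\mathfrak S^6\ll Y^4/W^2$, as required for \eqref{second}.

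Finally, $\Delta=0$ for $O(Y^3)$ quadruples. By H\"older's inequality, the sum of $v$ over those satisfying \eqref{compatible} is $O(Y^{11/3})$. They contribute $O(XY^{5/3})$ to \eqref{second}, which is negligible.
\end{proof}

\subsection{The factorization and the Galois group}

\begin{proof}[Proof of Proposition~\ref{large}]
Let $\mathcal F_w(X)$ be the set in Lemma~\ref{many}. Fix $k$ in it, and take a good triple of weight $k$. Since $\ell>p$, we have $(M,p-1)=2$, and exactly $2\ell-2$ zeros of $\R_k$ reduce outside $\F_p\cup\{\infty\}$. Their reductions are the elements $\pm\zeta$ with $\zeta$ of order $\ell$. The classes of $p$ and $-1$ generate $\F_\ell^\times$, so Frobenius and $V$ together permute these zeros transitively.

As $2\ell-2>k/2$, they lie in the unique orbit of $\operatorname{Gal}(\overline\Q/\Q)\times V$ containing more than $k/2$ zeros. This orbit consists of simple zeros and does not depend on the triple. Let $h_k$ be the corresponding factor, and let $g_k=\R_k/h_k$. Then Lemma~\ref{degrees} applies to $g_k$ at every good triple of weight $k$.

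Suppose that $\deg g_k>Y^{2/3}+4$. For each good triple, $e$ then divides one of the positive integers $\deg g_k-c$ with $|c|\leq Y^{2/3}+4$, and $A$ divides $k-e-1$. By Lemma~\ref{divisors}, there are $O(Y^{2/3+1/4})$ such triples. This contradicts the choice of $k$. Hence $\deg g_k\leq Y^{2/3}+4<Y$.

Since $\deg g_k<m$, the zeros reducing to $0$ belong to $h_k$. Each is conjugate to its negative, by Proposition~\ref{local}(ii). By \cite{MSW}, $h_k$ also has a zero on the unit circle, and that zero is conjugate to its inverse. Both properties pass to the whole orbit, so $h_k$ is irreducible. The action of $V$ is free, since a nonzero point with nontrivial stabilizer satisfies $x^4=1$.

Fix a good triple, and let $\sigma$ be a Frobenius element at $p$. Put $\lambda=(\ell-1)/2$. On the $V$-orbits of the $2\ell-2$ zeros above, $\sigma$ acts as a cycle of length $\lambda$. Every other zero has degree at most $m$ over $\Q_p$, so it is fixed by $\sigma^{m!}$. All prime factors of $\lambda$ exceed $X^{1/5}>m$. Thus $\sigma^{m!}$ acts on the $n$ orbits as a single cycle of length $\lambda$, and $n/2<\lambda\leq n-3$.

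Consider a system of blocks of size $b<n$. A block containing both a fixed point and a moved point of the cycle would contain its whole support, which is too large. So $b$ divides both $\lambda$ and $n$. By \eqref{identities}, it divides
\[
4nr-4\lambda A=(A+r)m+2A-r\deg g_k,
\]
a positive integer less than $X^{1/5}$. Hence $b=1$, and the action is primitive. By a theorem of Jones \cite{Jones}, a primitive group of degree $n$ containing a cycle with at least three fixed points contains $A_n$. This proves (i).

For (ii), put $K=\Q(\alpha)$ and $K_0=\Q(\alpha^2+\alpha^{-2})$, so that $[K:K_0]=4$. Let $F$ be the maximal abelian subfield of $K$. By (i), $F\cap K_0=\Q$, so $[F:\Q]=[FK_0:K_0]$. Since $h_k$ has an unramified $p$-adic zero, $p$ is unramified in $F$. On the other hand, a zero $\alpha'$ reducing to $0$ generates a totally ramified extension of $\Q_p$, in which $\Q_p(\alpha'^2)$ has index $2$. So $K/K_0$ is ramified above $p$. Therefore $FK_0\neq K$, and $[F:\Q]\leq2$.
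\end{proof}

\section{\bf Comparison with smaller weights}
\medskip

We next construct triples in which the smaller weight $m$ belongs to a prescribed set. Put
\[
E=X^{1/1000},\qquad P=10X^{1/2},\qquad z=Y^3,\qquad z_1=\exp(L^{0.94}),\qquad Q=12\prod_{5\leq q\leq z_1}q.
\]
Let $\I$ be a set of at least $E^{1/4}$ weights in $(2E,8E)$. For $m\in\I$, let $h_m$ be an irreducible factor of $\R_{m,\chi}$, and let $F_m$ be the intersection of $\Q(\zeta_Q)$ with the field generated by a zero of $h_m$. We consider two situations.
\begin{enumerate}[(A)]
\item We have $\chi=\one$, the group $V$ permutes the zeros of each $h_m$ freely, and $[F_m:\Q]\leq2$. Let $\mathcal K$ be the set of multiples $k$ of $12$ in $(2X,8X)$ such that $(k-2,m-1)=1$ for at least half of the $m\in\I$.
\item We have $\chi\neq\one$, each $h_m$ is an even polynomial, and $F_m=\Q$. Let $\mathcal K$ be the set of odd integers in $(2X,8X)$.
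\end{enumerate}

\begin{proposition}\label{supply}
All but $O(X/L)$ elements of $\mathcal K$ are the weight of $\gg|\I|/L^3$ regular admissible triples such that $P<p\leq2P$, $m\in\I$, and $h_m$ has no zero in $\F_p$. In case \textup{(A)}, we may also require that $M\equiv2\bmod4$ and that $p$ have order greater than $Y$ modulo every odd prime factor of $M$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of primes $p\equiv11\bmod12$ in $(P,2P]$, and write $u=(p-1)/2$. Let $\Omega$ be the set of $(p,m)\in\mathcal P\times\I$ such that $u$ has no prime factor up to $z_1$, $p\nmid B_{m,\chi}$, and $\nu_{h_m}(p)=0$. If $k\in\mathcal K$, $(p,m)\in\Omega$ and $u\mid k-m$, then
\[
A=\frac{k-m}{p-1},\qquad r=A-m+1
\]
define a regular admissible triple of weight $k$.

For any $k,p,m$, write $M=k-2-(m-1)(p+1)$. In case (A), let $\eta(M)$ be $1$ if $M$ has no prime factor in $[5,z]$, and $0$ otherwise; note that $M\equiv10\bmod12$ for $k\in\mathcal K$ and $p\in\mathcal P$. In case (B), put $\eta=1$. Define
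\[
Z(k)=\sum_{\substack{(p,m)\in\Omega\\ u\mid k-m}}\eta(M),\qquad Z_0(k)=\sum_{(p,m)\in\Omega}\frac{\eta(M)}u .
\]

We first show that
\begin{equation}\label{model}
Z_0(k)\gg|\I|/L^3\qquad(k\in\mathcal K).
\end{equation}
Fix $k$ and $m$, with $(k-2,m-1)=1$ in case (A). The conditions on the prime factors of $u$ and $M$ exclude at most two classes of $p$ modulo each prime $5\leq q\leq z_1$. The fundamental lemma, with level $\exp(L^{0.96})$, gives a minorant $\Lambda^-$ and a majorant $\Lambda^+$ for the indicator of these conditions. Each is a combination, with bounded coefficients, of $X^{o(1)}$ indicators of classes to moduli $X^{o(1)}$ dividing $Q$. By \eqref{PIT} with $K=\Q$,
\[
\sum_{p\in\mathcal P}\Lambda^\pm(p)=(1+o(1))\,\Pi\,|\mathcal P|,
\]
where $\Pi\gg L^{-2}$ is the product of the local densities. Since $\Lambda^+\geq0$ and $E^4P^{-1/64}\leq X^{-1/300}$, Lemma~\ref{roots} gives
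\[
\sum_{p\in\mathcal P}\nu_{h_m}(p)\Lambda^+(p)\leq\bigl([F_m:\Q]+o(1)\bigr)\Pi\,|\mathcal P|.
\]
Apart from $O(m^3)$ primes, we have $p\nmid B_{m,\chi}$ and $\nu_{h_m}(p)$ is the number of zeros of $h_m$ in $\Q_p$. That number is divisible by $4$ in case (A) and by $2$ in case (B). It is therefore either $0$ or at least $2[F_m:\Q]$. So at least $(\frac12-o(1))\Pi|\mathcal P|\gg P/L^3$ primes have $(p,m)\in\Omega$ and $\eta(M)=1$. This proves \eqref{model}.

Next we show, summing over all integers $k\in(2X,8X)$, that
\begin{equation}\label{compare}
\sum_k|Z(k)-Z_0(k)|\ll X|\I|/L^{10}.
\end{equation}
Replace $\eta(M)$ by its sieve majorant $\sum_{d\mid M}\lambda_d$ of level $D=\exp(L^{0.92})$, where $|\lambda_d|\leq1$. All these $d$ are coprime to $u$. For fixed $(p,m)$, the fundamental lemma in the variable $k$ shows that this changes the contributions to $Z$ and $Z_0$ by a total of $O(X/(uL^{10}))$. This is acceptable, since $\sum_\Omega1/u\ll|\I|$. We now fix $d$ and the class of $k$ modulo $d$, in at most $D^2$ ways. It remains to bound $\sum_k|G(k)|$, where
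\[
G(k)=\sum_{(p,m)\in\Omega'}\Bigl(1_{u\mid k-m}-\frac1u\Bigr)
\]
for an arbitrary subset $\Omega'\subset\Omega$. We have
\[
G(k)=\sum_{1<v\leq P}\ \sum_{\substack{a\bmod v\\(a,v)=1}}c(a,v)\exp(2\pi iak/v),\qquad
c(a,v)=\sum_{\substack{(p,m)\in\Omega'\\ v\mid u}}\frac{\exp(-2\pi iam/v)}u.
\]
Only $v$ without prime factors up to $z_1$ occur, and we restrict to these. Since $\sum_{p\in\mathcal P,\,v\mid u}1/u\ll1/v$, the large sieve and orthogonality give
\[
\sum_k|G(k)|^2\ll X\sum_{v>1}\sum_{a\bmod v}|c(a,v)|^2\ll X\sum_{m,m'\in\I}\ \sum_{\substack{1<v\leq P\\ v\mid m-m'}}\frac1v\ll X\Bigl(|\I|L+\frac{|\I|^2L}{z_1}\Bigr).
\]
As $|\I|\geq z_1$, we get $D^2\sum_k|G(k)|\ll X|\I|D^2(L/z_1)^{1/2}$. This proves \eqref{compare}.

Finally, in case (A), we discard the $(k,p,m)$ counted by $Z$ for which $M$ has a prime factor $q>z$ modulo which $p$ has order at most $Y$. The pairs with $(u,m)>1$ contribute $O(X|\I|L/z_1)$ in all. For any other pair, there are $O(Y^2L)$ possible primes $q$, since each divides $\prod_{j\leq Y}(p^j-1)$. As $M\equiv-m\bmod u$, we have $q\nmid u$. So each $q$ accounts for $O(X/(uz))$ values of $k$. The total discarded is $O(X|\I|L/Y)$. The proposition now follows from \eqref{model}, \eqref{compare} and Markov's inequality.
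\end{proof}

\section{\bf Irreducibility of \texorpdfstring{$\R_k(x)$ and $S_k(x;\one,\chi)$}{Rk(x) and Sk(x;1,chi)}}
\medskip

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d_w(X)$ be the least integer $d$ such that $\deg g_k\leq d$ for at least half of the $k\in\mathcal F_w(X)$. We claim that if $w'\geq w$ are fixed and $w$ is sufficiently large, then
\begin{equation}\label{descent}
d_{w'}(X)\leq d_w(X^{1/1000})\qquad\text{for all sufficiently large }X.
\end{equation}

Put $W'=w'!$, and let $\I$ be the set of $m\in\mathcal F_w(E)$ with $\deg g_m\leq d_w(E)$. By Proposition~\ref{large}, the factors $h_m$ satisfy (A). If $k\in\mathcal F_{w'}(X)$ and $m\in\I$, any prime dividing $(k-2,m-1)$ exceeds $w'$. The number of pairs having such a prime is therefore
\[
\ll\sum_{w'<q\leq8E}\frac X{W'q}\Bigl(\frac E{Wq}+1\Bigr)\ll\frac{XE}{WW'w'}\ll\frac{(\log w')^{12}}{w'}\,|\mathcal F_{w'}(X)|\,|\I|.
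\]
For large $w$ this is less than a tenth of all pairs. So at least four fifths of $\mathcal F_{w'}(X)$ lies in $\mathcal K$, and at least three quarters of its elements $k$ have a triple as in Proposition~\ref{supply}.

For such a triple, $(M,p-1)=2$. Every $M$-th root of unity other than $\pm1$ has degree greater than $Y$ over $\F_p$. Since $\deg g_k<Y$, all zeros of $g_k$ reduce into $\F_p\cup\{\infty\}$. Since $h_m$ has no zero in $\F_p$, we have $\nu(p,m)\leq\deg g_m<Y$. As $Y<e/2$, Lemma~\ref{degrees} gives
\[
\deg g_k\leq\nu(p,m)\leq\deg g_m\leq d_w(E).
\]
This proves \eqref{descent}.

Fix $w$, and first take $w'=w$. Iterating \eqref{descent} brings $X$ into a bounded range, on which $d_w(X)<Y$ is bounded. Hence there is an integer $d\geq2$ with $d_w(X)\leq d$ for all large $X$.

Now choose $w'\geq w$ so that $2^d(2^{d!}-1)$ divides $W'$. By \eqref{descent}, for every large $X$, at least half of the $k\in\mathcal F_{w'}(X)$ satisfy $\deg g_k\leq d$. By Lemma~\ref{twoadic}, $g_k$ is then constant. So $\R_k$ is irreducible for $\gg X$ weights in $(2X,8X)$, and Proposition~\ref{large}(i) gives the assertion about the Galois group.
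\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainchi}]
Choose a prime $q\in(E^{2/3},2E^{2/3}]$ with $\chi(q)=-1$. Let $\I$ consist of the $m\in(2E,8E)$ with $m\equiv1\bmod(q-1)$, so that $|\I|\gg E^{1/3}$. By Lemma~\ref{eisenstein}, each $\R_{m,\chi}(x)/x$ is a constant multiple of an even irreducible polynomial $h_m$. The prime $q$ is totally ramified in $F_m$ and does not divide $Q$, so $F_m=\Q$. We are therefore in case (B).

By Proposition~\ref{supply}, all but $O(X/L)$ odd $k\in(2X,8X)$ have $\gg E^{1/3}/L^3$ triples to which Proposition~\ref{local}(iii) applies. Since $p-1\mid k-m$, the divisor bound shows that these triples have at least $E^{1/4}$ distinct values of $e$. For each of them, $k-1-pe>k/2$. Thus $\R_{k,\chi}(x)/x$ has a unique irreducible factor over $\Q$ of degree greater than $k/2$, and the degree of the cofactor is divisible by every one of these $e$. A positive integer below $8X$ has only $X^{o(1)}$ divisors, so the cofactor is constant. Summing over dyadic ranges completes the proof.
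\end{proof}

\section{\bf Concluding remarks}
\medskip

We expect the Problem of the introduction to have an affirmative answer in every weight. Theorem~\ref{main} falls short of this, and we have not computed the density it gives. The main obstacle to density one is Lemma~\ref{many}. We can find triples with $M/2$ prime for a positive proportion of weights, but we cannot show that almost every weight has one. For odd $\chi$, the factor $1-x^M$ is replaced by a single totally ramified factor, which is why Theorem~\ref{mainchi} is stronger.\\

The zero-free half-plane enters only through \eqref{PIT}. Its uniformity in the field is essential, because the fields used have discriminants far larger than any power of the primes counted. The value $31/32$ is not important: any constant less than $1$ would do, after reducing the exponent in the definition of $E$.\\

Finally, Theorem~\ref{congruence} comes from the denominators of the ordinary Bernoulli numbers. These are absent when both characters are nonprincipal. The irreducibility of the polynomials $S_k(x;\chi,\chi)$ studied in \cite{Pathak} therefore needs a different idea, and is not addressed here.

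\section*{AI disclosure}
This paper was written by an AI system (Claude). The proofs use no computer calculations.

\begin{thebibliography}{99}

\bibitem{AF} A. Adelberg and M. Filaseta, \textit{On $m$th order Bernoulli polynomials of degree $m$ that are Eisenstein}, Colloq. Math. \textbf{93} (2002), 21--26.

\bibitem{BS} B. C. Berndt and A. Straub, \textit{On a secant Dirichlet series and Eichler integrals of Eisenstein series}, Math. Z. \textbf{284} (2016), 827--852.

\bibitem{BS2} B. C. Berndt and A. Straub, \textit{Ramanujan's formula for $\zeta(2n+1)$}, arXiv:1701.02964.

\bibitem{BV} E. Breuillard and P. Varj\'u, \textit{Irreducibility of random polynomials of large degree}, Acta Math. \textbf{223} (2019), 195--249.

\bibitem{Carlitz} L. Carlitz, \textit{Note on irreducibility of the Bernoulli and Euler polynomials}, Duke Math. J. \textbf{19} (1952), 475--481.

\bibitem{CFI} J. B. Conrey, D. W. Farmer and \"O. Imamo\u glu, \textit{The nontrivial zeros of period polynomials of modular forms lie on the unit circle}, Int. Math. Res. Not. (2013), 4758--4771.

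\bibitem{CT} Cureton and Thorner, preprint, 2026; this is reference [CT26] of \cite{Liu}.

\bibitem{EGR} A. El-Guindy and W. Raji, \textit{Unimodularity of zeros of period polynomials of Hecke eigenforms}, Bull. Lond. Math. Soc. \textbf{46} (2014), 528--536.

\bibitem{Filaseta} M. Filaseta, \textit{The irreducibility of all but finitely many Bessel polynomials}, Acta Math. \textbf{174} (1995), 383--397.

\bibitem{FL} M. Filaseta and T. Luckner, \textit{On $n$th order Euler polynomials of degree $n$ that are Eisenstein}, arXiv:2305.09227.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \textit{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{Gonzalez} O. E. Gonz\'alez, \textit{Irreducibility of the zero polynomials of Eisenstein series}, arXiv:2203.11302.

\bibitem{GMR} S. Gun, M. R. Murty and P. Rath, \textit{Transcendental values of certain Eichler integrals}, Bull. Lond. Math. Soc. \textbf{43} (2011), 939--952.

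\bibitem{GM} R. Gupta and M. R. Murty, \textit{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JMOS} S. Jin, W. Ma, K. Ono and K. Soundararajan, \textit{Riemann hypothesis for period polynomials of modular forms}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 2603--2608.

\bibitem{Jones} G. A. Jones, \textit{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \textit{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{LS} M. N. Lal\'in and C. J. Smyth, \textit{Unimodularity of zeros of self-inversive polynomials}, Acta Math. Hungar. \textbf{138} (2013), 85--101.

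\bibitem{Liu} B. Liu, \textit{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \textit{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem{MSW} M. R. Murty, C. Smyth and R. J. Wang, \textit{Zeros of Ramanujan polynomials}, J. Ramanujan Math. Soc. \textbf{26} (2011), 107--125.

\bibitem{OpenAI} OpenAI, \textit{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{Pathak} S. Pathak, \textit{On Berndt--Straub conjectures about zeros of generalized Ramanujan polynomials}, arXiv:2610.18065.

\bibitem{Washington} L. C. Washington, \textit{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
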